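\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\dc}{\delta_\square}
\newcommand{\cut}[1]{\|#1\|_\square}
\newcommand{\md}{\operatorname{mod}}

\title{Local and global limits of the partial duplication random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The partial duplication random graph $(G_n)$ is a basic model for protein interaction networks. In each step a uniformly chosen vertex is copied, and the copy keeps each edge of the original with probability $p$. We determine the graph limit of its connected component, with vertices weighted by their degrees, and show that the type of the limit changes at $p=1/\e$.

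(i) The sequence converges in cut distance if and only if $p>1/\e$. The convergence is almost sure and polynomially fast. The limit is not a graphon, but a random singular measure which is ergodic. (ii) The sequence converges locally if and only if $p<1/\e$. It is then hyperfinite, and the limit does not depend on the initial graph. (iii) For $p\le 1/\e$, the modularity tends to one. For $p>1/\e$, it tends to a non-degenerate random variable in $(0,1)$, and every balanced cut contains a positive fraction of all edges.
\end{abstract}

\section{Introduction}

Random graphs in which new vertices are imperfect copies of old ones are the standard models for the growth of biological networks by gene duplication. The simplest of them is the partial duplication graph \cite{Bhan,Chung,Bebek,IKY}, whose only parameter is the probability $p$ that an edge is inherited. Such models have been proposed as an explanation for two features of protein interaction networks. One is a heavy-tailed degree distribution. The other is an organization into modules, which by simulations of related models appears to arise without any selection \cite{SF}.

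Rigorous work has concentrated on the first feature. Hermann and Pfaffelhuber \cite{HP} proved that the fraction of isolated vertices tends to one if and only if $p\le p^*\approx0.567$, and they found the growth rates of the numbers of cliques and stars. They left open the analysis of the connected component, which carries all edges. For $p<1/\e$, Jordan \cite{Jordan} showed that its degree distribution converges in probability, with the tail index predicted in \cite{IKY}; see also \cite{JTS}. Expected degree distributions in other regimes are studied in \cite{BL}, and maximal degrees in \cite{FTS}. Recently, Dey, Maitra, Manthripragada and Terlov \cite{DMMT} obtained a local limit for the variant in which a copy may also be joined to its original. To our knowledge, neither a limit of the connected component of the partial duplication graph nor the size of its cuts has been determined for any $p\in(0,1)$.

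There are two main theories of graph limits \cite{Lovasz}. Global limits describe the numbers of edges between all large sets of vertices, and local limits describe the neighborhood of a typical point. We decide for every $p$ which of them applies. For $p>1/\e$ the graph has a global limit, which is a random fractal measure on pairs of lines of descent; see Theorem~\ref{T1}. For $p<1/\e$ it has a local limit instead; see Theorem~\ref{T2}. At $p=1/\e$ it has neither. This also answers the question of modules for this model: the graph splits into many almost separate parts if $p\le1/\e$, and it cannot even be split into two if $p>1/\e$; see Theorem~\ref{T3}.

\section{Model and results}

\subsection{Model}

We first fix notation and define the model. Then we recall the two notions of convergence.

\begin{definition}[Edge measure, modularity]
Let $G=(V,E)$ be a finite simple graph with $E\ne\emptyset$. We write $v\sim v'$ if $\{v,v'\}\in E$, and $D_v$ for the degree of $v$. Let $\vec E=\{(v,v'):v\sim v'\}$ be the set of \emph{ordered edges}. We denote by $\mu_G$ the uniform distribution on $\vec E$ and by $\pi_G(v)=D_v/|\vec E|$ its marginal. The \emph{modularity} \cite{NG} of $G$ is
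$$\md(G):=\max\sum_i\big(\mu_G(A_i\times A_i)-\pi_G(A_i)^2\big)\in[0,1),$$
where the maximum is over all partitions $(A_i)$ of $V$.
\end{definition}

\begin{definition}[Partial duplication random graph]
Let $p\in(0,1)$, and let $G_{n_0}$ be a deterministic connected graph with $n_0\ge2$ vertices. Given $G_n=(V_n,E_n)$, choose $v\in V_n$ uniformly and add a new vertex, called a \emph{copy} of $v$. Join it to each neighbor of $v$ independently with probability $p$. The result is $G_{n+1}$.
\end{definition}

The non-isolated vertices of $G_n$ form a connected graph. Isolated vertices have no mass under $\pi_{G_n}$, so all results below are statements about this component.

\begin{definition}[Markov space, cut distance]
A \emph{Markov space} \cite{KLS1,KLS2} is a symmetric probability measure $\mu$ on $\Omega^2$, where $\Omega$ is a standard Borel space. We write $\pi$ for its marginal. We call $\mu$ \emph{ergodic} if $\mu(A\times A^c)=0$ implies $\pi(A)\in\{0,1\}$, and a \emph{graphon} if $\mu\ll\pi\otimes\pi$. For a finite signed measure $\lambda$ on a product space (in particular for a matrix), let
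$$\lambda(f,g):=\int f(x)g(y)\,\lambda(dx,dy),\qquad \cut\lambda:=\sup_{|f|,|g|\le1}|\lambda(f,g)|.$$
Let $\mu,\mu'$ be Markov spaces, and let $\gamma$ be a coupling of their marginals, with coordinates $x,x'$. Lift both to $\Omega\times\Omega'$ by
$$\mu^\gamma(f,g):=\mu\big(\E_\gamma[f|x],\E_\gamma[g|x]\big),\qquad
\mu'^\gamma(f,g):=\mu'\big(\E_\gamma[f|x'],\E_\gamma[g|x']\big).$$
Their \emph{cut distance} is $\dc(\mu,\mu'):=\inf_\gamma\cut{\mu^\gamma-\mu'^\gamma}$.
\end{definition}

For graphons, $\dc$ is the usual cut distance between their densities. For graphs, it is the normalized cut distance of \cite{BCCZ} with vertex weights proportional to the degrees.

\begin{definition}[Local convergence, hyperfiniteness]
Let $B_r(G,v)$ be the rooted graph induced by the vertices within distance $r$ of $v$, up to isomorphism. A sequence $(G_n)$ \emph{converges locally} \cite{BS} to a locally finite random rooted graph $(H,o)$ if
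$$\pi_{G_n}\{v:B_r(G_n,v)=b\}\xrightarrow{n\to\infty}\Prob(B_r(H,o)=b)\qquad\text{for all $r$ and $b$.}$$
Let $c_K(G)$ be the least number of edges whose deletion leaves only components with at most $K$ edges. The sequence is \emph{hyperfinite} \cite{Elek} if $\lim_{K\to\infty}\limsup_{n\to\infty}c_K(G_n)/|E_n|=0$.
\end{definition}

\begin{remark}[Lines of descent]\label{rem:lines}
A \emph{line of descent} starts at an initial vertex. Whenever its current vertex is duplicated, it either stays or moves to the copy. Recording these choices identifies the set of all lines with the Cantor space $\Omega:=V_{n_0}\times\{0,1\}^{\mathbb N}$. The \emph{cell} $[u,m]$ is the set of lines which are at $u$ at time $m$. We show in Section~\ref{ss:measure} that, almost surely,
\begin{equation}\label{eq:mu}
\mu([u,m]\times[u',m]):=\lim_{n\to\infty}\mu_{G_n}\big\{(v,v'):[v,n]\subseteq[u,m],\ [v',n]\subseteq[u',m]\big\}
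\end{equation}
defines a Markov space on $\Omega$. This holds for every $p$, but it concerns only vertex sets which are determined at a fixed time $m$. Whether $\mu$ describes \emph{all} vertex sets of $G_n$ depends on $p$.
\end{remark}

\subsection{Results}

Theorem~\ref{T1} is proved in Section~\ref{S:T1}, and Theorems~\ref{T2} and~\ref{T3} are proved in Section~\ref{S:T23}. In the statements, $\mu$ is the random Markov space from \eqref{eq:mu}.

\begin{theorem}[Global limit]\label{T1}\mbox{}
\begin{enumerate}
\item Let $p>1/\e$. There is $c=c(p)>0$ such that, almost surely,
$$\dc(\mu_{G_n},\mu)=O(n^{-c}).$$
Almost surely, $\mu$ is ergodic, is singular with respect to $\pi\otimes\pi$, and has positive distance from every graphon.
\item Let $p\le1/\e$. Almost surely, no subsequence of $(\mu_{G_n})$ is a Cauchy sequence for $\dc$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Local limit]\label{T2}\mbox{}
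\begin{enumerate}
\item Let $p<1/\e$. There is an infinite, connected, locally finite random rooted graph $(H,o)$, whose law depends only on $p$, such that $(G_n)$ almost surely converges locally to $(H,o)$. Moreover, $(G_n)$ is almost surely hyperfinite.
\item Let $p\ge1/\e$. Almost surely, $\pi_{G_n}\{v:D_v\le K\}\to0$ for every $K$. In particular, no subsequence converges locally.
\end{enumerate}
\end{theorem}

\begin{remark}[Connections to work by Jordan]\label{rem:Jordan}
Since $1/D_o$ is bounded, Theorem~\ref{T2}.1 also covers the connected component rooted at a \emph{uniformly} chosen vertex. Almost surely, it converges in the sense of Benjamini and Schramm to the law of $(H,o)$ reweighted by $1/D_o$. The convergence of the degree distribution in \cite{Jordan} is the statement about the degree of the root. For $p\ge1/\e$ we make no claim about uniformly chosen roots.

In \cite{Jordan}, the value $1/\e$ is the boundary of positive recurrence of a size-biased degree chain. The mechanism is as follows. On the time scale $\log n$, the line of descent of an endpoint of a typical edge moves to a copy at rate $p$. Each move multiplies the degree by about $p$, and between moves the degree grows at rate $p$. The logarithm of the degree therefore has drift $p(1+\log p)$.
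\end{remark}

\begin{theorem}[Modules and cuts]\label{T3}\mbox{}
\begin{enumerate}
\item Let $p\le1/\e$. Almost surely, $\md(G_n)\to1$, and one can delete $o(|E_n|)$ edges such that the remaining graph is bipartite and its largest component has $o(|E_n|)$ edges.
\item Let $p>1/\e$. Almost surely, the following hold.
\begin{enumerate}
\item For every $\varepsilon\in(0,1/2)$,
$$\liminf_{n\to\infty}\ \min\big\{\mu_{G_n}(A\times A^c):A\subseteq V_n,\ \varepsilon\le\pi_{G_n}(A)\le1-\varepsilon\big\}>0.$$
\item If $G_{n_0}$ is not bipartite, then the fraction of edges which must be deleted to make $G_n$ bipartite is bounded away from zero.
\item $\md(G_n)$ converges to a limit in $(0,1)$.
\end{enumerate}
The limit in (c) is not almost surely constant.
\end{enumerate}
\end{theorem}

\begin{remark}[Critical values and the initial graph]
The threshold in all three theorems differs from $p^*$. It also differs from the value $1/2$, where the number of edges, which is of order $n^{2p}$, becomes linear. Below the threshold, the local limit forgets the initial graph. Above it, Theorem~\ref{T3}.2(b) shows that a single odd cycle in the initial graph affects a positive fraction of the edges forever. For comparison, the modularity of preferential attachment graphs with at least two edges per new vertex stays bounded away from one \cite{MRSS}; see \cite{MS} for other models.
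\end{remark}

\section{Preparation}

Throughout, $C$ denotes a finite constant which may change from line to line. Unless stated otherwise, it depends only on $p$ and the initial graph. A bar over a finite measure denotes its normalization to total mass one.

\subsection{The cut distance}

For a Markov space $\mu$, let
$$q(\mu):=\sup\sum_i\big(\mu(f_i,f_i)-\pi(f_i)^2\big),$$
where the supremum is over finite families of measurable functions $f_i\ge0$ with $\sum_if_i=1$.

\begin{lemma}[Basic properties]\label{l:cut}\mbox{}
\begin{enumerate}
\item $\dc$ is a pseudometric. If $\dc(\mu,\mu')<\varepsilon$, there is a positive linear map $f\mapsto f'$ with $1'=1$, $\pi'(f')=\pi(f)$ and $|\mu(f,g)-\mu'(f',g')|<\varepsilon$ for all $|f|,|g|\le1$.
\item Non-zero symmetric finite measures $\lambda,\lambda'$ on the same space satisfy $\dc(\bar\lambda,\bar\lambda')\le10\cut{\lambda-\lambda'}/\lambda(1,1)$.
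\item Let $(c_{ij})$ be a Markov space on a finite set, and let $\rho_i$ be probability measures carried by disjoint sets. Then $\sum_{i,j}c_{ij}\,\rho_i\otimes\rho_j$ has distance zero from $(c_{ij})$.
\item $|q(\mu)-q(\mu')|\le\dc(\mu,\mu')$, and $\md(G)\le q(\mu_G)\le\md(G)+\max_v\pi_G(v)$.
\item If $\dc(\mu,\mu_G)<1/2$ for a finite graph $G=(V,E)$, then $q(\mu)\le1-1/(2|\vec E|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Glue two couplings along their common marginal and lift all three measures to the triple product. By the tower property, this does not change the cut norm of the difference of any two lifts, and the triangle inequality follows. For the second claim, take $f'=\E_\gamma[f(x)|x']$.

2. Put $\varepsilon=\cut{\bar\lambda-\bar\lambda'}\le2\cut{\lambda-\lambda'}/\lambda(1,1)$. Testing with $g=1$ shows that the marginals have a coupling $\gamma$ with $\gamma(x\ne x')\le\varepsilon/2$. For $|f|\le1$, both conditional expectations of $f$ are then within $\varepsilon$ of $x\mapsto f(x,x)$ in $L^1$ of the respective marginal. So the lifts differ by at most $2\varepsilon+\varepsilon+2\varepsilon$ in cut norm.

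3. If we couple $i$ with a sample from $\rho_i$, the two lifts coincide.

4. Let $F=\sum_i\pm f_i$ with independent uniform signs. Then $|F|\le1$ and $\sum_i\mu(f_i,f_i)=\E\mu(F,F)$. Hence the map from 1.\ changes $\sum_i\mu(f_i,f_i)$ by less than $\varepsilon$, and it preserves $\sum_i\pi(f_i)^2$. This proves the first claim. For the second, put each vertex $v$ into $A_i$ with probability $f_i(v)$, independently. As there are no loops, $\E\mu_G(A_i\times A_i)=\mu_G(f_i,f_i)$. Moreover, $\E\sum_i\pi_G(A_i)^2\le\sum_i\pi_G(f_i)^2+\sum_v\pi_G(v)^2$.

5. Let $z=\sum_i\pi(f_i)^2$. Since $\mu_G\le|\vec E|\,\pi_G\otimes\pi_G$, the proof of 4.\ gives $\sum_i\mu(f_i,f_i)\le\min(1,\frac12+|\vec E|z)$. Subtract $z$ and maximize over $z\ge0$.
\end{proof}

The next bound is due to Gittens and Tropp \cite{GT}. We include a short proof.

\begin{lemma}[Cut norm of a random matrix]\label{l:GT}
Let $Z$ be a finite matrix with independent centered entries and $|Z_{ij}|\le z_{ij}$. Put $r_i=(\sum_jz_{ij}^2)^{1/2}$ and $c_j=(\sum_iz_{ij}^2)^{1/2}$. Then $\E\cut Z\le3\big(\sum_ir_i+\sum_jc_j\big)$.
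\end{lemma}

\begin{proof}
Let $g_{ij},g_i,g'_j$ be independent standard normal variables. By symmetrization and Jensen's inequality, $\E\cut Z\le\sqrt{2\pi}\,\E\max_{x,y}\sum g_{ij}Z_{ij}x_iy_j$, where $x,y$ range over sign vectors. We have $(x_iy_j-x_i'y_j')^2\le2(x_i-x_i')^2+2(y_j-y_j')^2$. So, given $Z$, the Sudakov--Fernique inequality bounds the expected maximum by that of $\sqrt2(\sum r_ig_ix_i+\sum c_jg'_jy_j)$. The latter equals $2\pi^{-1/2}(\sum r_i+\sum c_j)$.
\end{proof}

\subsection{Continuous time, families and martingales}

Let $\Gamma_t=(V_t,E_t)$, $t\ge0$, be the process in which every vertex is duplicated at rate one, and let $(\F_t)$ be the filtration of its history. Its jump chain is $(G_n)$. Since $|V_t|$ is a Yule process, it reaches $n$ at time $\log n+O(1)$, almost surely. It therefore suffices to prove all results for $\Gamma_t$. We will also start this process from other finite graphs, in particular from a single edge.

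Let $\T$ be the $\sigma$-field generated by the whole genealogy, that is, by the information which vertex is duplicated at which time. For $u\in V_s$ and $t\ge s$, let $V_t(u,s)=\{v\in V_t:[v,t]\subseteq[u,s]\}$ be the set of \emph{descendants} of $u$, which includes $u$. For $v\in V_t(u,s)$, let $h_s(v)$ be the number of moves to a copy on the line from $u$ to $v$. Two vertices are adjacent if and only if the original of the younger one is adjacent to the older one and an independent $p$-coin, attached to the pair, succeeds. By induction,
\begin{equation}\label{eq:adj}
\Prob(v\sim v'\,|\,\T,\F_s)=1_{\{u\sim u'\}}\,p^{h_s(v)+h_s(v')},\qquad v\in V_t(u,s),\ v'\in V_t(u',s).
\end{equation}

Given $\F_s$, the graphs induced by the descendants of a subset of $V_s$ form a partial duplication process, and disjoint subsets give independent processes. If the subset is an edge $e$, we call this process the \emph{family} of $e$. Families are bipartite, and every edge of $\Gamma_t$ lies in the family of exactly one $e\in E_s$. This decomposition, and the variance bound in Lemma~\ref{l:LLN}, are taken from \cite{Jordan}.

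Put
$$M_\vartheta(t):=\sum_{v\in V_t}D_v(t)^\vartheta,\qquad\varphi(\vartheta):=\vartheta p+p^\vartheta.$$
Then $M_1(t)=|\vec E_t|$, $\varphi(1)=2p$ and $\varphi'(1)=p(1+\log p)$. For $p\ne1/\e$ we can therefore fix $\theta$ such that
\begin{equation}\label{eq:theta}
\kappa:=2p-\varphi(\theta)>0,\qquad \theta\in(\tfrac12,1)\text{ if }p>1/\e,\qquad\theta\in(1,2)\text{ if }p<1/\e.
\end{equation}

\begin{lemma}[Moments of the degrees]\label{l:mom}
The process $\e^{-2pt}M_1(t)$ is a martingale. For $0<\vartheta\le1$, we have $\E M_\vartheta(t)\le\e^{\varphi(\vartheta)t}M_\vartheta(0)$. For $\vartheta>1$, $b>\varphi(\vartheta)$ and $b\ge2p$, we have $\E M_\vartheta(t)=O(\e^{bt})$. In particular, $\E M_2(t)\le C\e^{3pt}$.
\end{lemma}

\begin{proof}
A vertex of degree $d$ contributes
$$pd\big((d+1)^\vartheta-d^\vartheta\big)+\E[\mathrm{Bin}(d,p)^\vartheta]$$
to the drift of $M_\vartheta$. All terms are integrable because $|V_t|$ has all moments. For $\vartheta\le1$, the contribution is at most $\varphi(\vartheta)d^\vartheta$ by concavity, with equality for $\vartheta=1$. For $\vartheta>1$, it is $(\varphi(\vartheta)+o(1))d^\vartheta$ as $d\to\infty$, and hence at most $b'd^\vartheta+O(d)$ for any $b'\in(\varphi(\vartheta),b)$. Now apply Gronwall's inequality.
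\end{proof}

For $u\in V_s$, an (ordered or unordered) edge $e$ of $\Gamma_s$, and $t\ge s$, define
\begin{gather*}
w_{s,t}(v):=\e^{-p(t-s)}p^{h_s(v)},\qquad W_u(s,t):=\sum_{v\in V_t(u,s)}w_{s,t}(v),\\
X_e(s,t):=\e^{-2p(t-s)}\cdot\#\{\text{edges in the family of $e$ at time }t\}.
\end{gather*}

\begin{lemma}[Martingale limits]\label{l:mart}\mbox{}
\begin{enumerate}
\item $\e^{-2pt}M_1(t)$ and $X_e(s,t)$ converge almost surely and in $L^2$ to strictly positive limits $X$ and $X_e(s)$.
\item $W_u(s,t)$ converges almost surely to a strictly positive limit $W_u(s)$ with mean one. The variable $W^*_u(s):=\sup_{t\ge s}W_u(s,t)\ge1$ has all moments, and
$$\E\sup_{t\ge s+r}|W_u(s,t)-W_u(s)|^2\le C\e^{-pr}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
1. This is known \cite{HP,Jordan}; we recall the argument. The expected quadratic variation of $\e^{-2pt}M_1(t)$ is at most $4\int_0^\infty\e^{-4pt}\E M_2(t)\,dt<\infty$. The same applies to each family. A single family shows that $\Prob(X>0|\F_t)$ is bounded below by a positive constant. So $X>0$ almost surely by L\'evy's zero-one law.

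2. Let $s=0$. Each $v$ causes a jump of size $pw_{0,t}(v)$ at rate one, so $W_u(0,\cdot)$ is a martingale. Similarly, $\E\sum_{v\in V_t(u,0)}w_{0,t}(v)^2=\e^{(p^2-2p)t}\le\e^{-pt}$. With Doob's inequality, this gives the displayed bound. Start the process from the single edge $\{u,u'\}$. By \eqref{eq:adj}, $W_u(0,t)=\E[\e^{-pt}D_{u'}(t)|\T]$, where $D_{u'}$ is a Yule process of rate $p$. So the martingale is bounded in every $L^r$. Its limit is positive because $u$ has infinitely many copies, whose genealogies are independent and identically distributed.
\end{proof}

\begin{lemma}[Law of large numbers for families]\label{l:LLN}
Let $\xi$ be a square integrable functional of the process started from one ordered edge. Let $\xi_e$ be its value on the family of $e\in\vec E_s$. For every $\F_s$-measurable set $I\subseteq\vec E_s$,
$$\E\Big[\Big(\e^{-2ps}\sum_{e\in I}(\xi_e-\E\xi)\Big)^2\Big]\le C\e^{-ps}\,\E[\xi^2].$$
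\end{lemma}

\begin{proof}
Given $\F_s$, the variables $\xi_e$ and $\xi_{e'}$ are independent unless $e$ and $e'$ share a vertex. There are at most $4M_2(s)$ such pairs.
\end{proof}

\subsection{The limit measure}\label{ss:measure}

For $e=(u,u')\in V_s^2$, write $[e,s]:=[u,s]\times[u',s]$. Put
$$\lambda([e,s]):=\e^{-2ps}X_e(s)\,1_{\{u\sim u'\}},\qquad
\nu_{u,s}([v,t]):=w_{s,t}(v)W_v(t)\quad\text{for }v\in V_t(u,s).$$
Both set functions are additive under refinement of cells. Cells are compact and open, and they generate the Borel sets. Hence $\lambda$ extends to a symmetric measure on $\Omega^2$ with mass $X$, and $\nu_{u,s}$ extends to a measure on $[u,s]$ with mass $W_u(s)$. The Markov space in \eqref{eq:mu} is $\mu=\bar\lambda$. Note that
\begin{equation}\label{eq:nu}
\nu_{u,s}|_{[v,t]}=w_{s,t}(v)\,\nu_{v,t}.
\end{equation}

\begin{lemma}[Cells are small]\label{l:small}
Almost surely, $\sum_{u\in V_k}D_u(k)\,\pi([u,k])^2\to0$ as $k\to\infty$ through the integers. Consequently, $\max_u\pi([u,k])\to0$ and $\max_v\pi_{\Gamma_t}(v)\to0$.
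\end{lemma}

\begin{proof}
We have $X\pi([u,k])=\e^{-2pk}\sum_{u'\sim u}X_{(u,u')}(k)$. So $X^2$ times the sum has expectation at most $C\e^{-4pk}\E M_3(k)$. This is summable because $\varphi(3)<4p$. For the last claim, use that $\pi_{\Gamma_t}(V_t(u,k))\to\pi([u,k])$ as $t\to\infty$ for each of the finitely many $u\in V_k$.
\end{proof}

\subsection{The overlap of families}

Fix $s\le t$. For $e\in E_s$, let $D^e_v$ be the number of edges at $v\in V_t$ which belong to the family of $e$. Call $v$ \emph{shared} if $D_v^e>0$ for at least two $e$. Put
$$U(s,t):=\sum_{v\text{ shared}}D_v,\qquad L(s,t):=\sum_{v\in V_t}\big(D_v-\max_eD^e_v\big),$$
and let $N(G)$ be the number of non-isolated vertices of a graph $G$.

\begin{lemma}[Overlap]\label{l:overlap}\mbox{}
\begin{enumerate}
\item If $p<1/\e$, then $\E U(s,t)\le C\e^{2pt-\kappa(t-s)}$.
\item If $p\le1/\e$ and $s$ is fixed, then $\e^{-2pt}L(s,t)\to0$ almost surely.
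\item If $p\ge1/\e$ and $\Gamma_0$ is a single edge, then $\e^{-2pt}\E N(\Gamma_t)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a two-type version of the tracked vertex of \cite{Jordan}. Let $P$ be a Poisson process of rate one. Consider two populations $Y,Y'$ in which each individual gives birth at rate $p$ and survives each jump of $P$ with probability $p$, independently of the others. Let $u\in V_s$ have degree $d$, let $e\ni u$, and put $\tau=t-s$ and $(Y_0,Y_0')=(1,d-1)$. Along a line of descent of $u$, the pair $(D^e_v,D_v-D^e_v)$ grows in this way and is thinned at every move to a copy. The many-to-one formula for the Yule tree gives, for $\psi\ge0$,
\begin{equation}\label{eq:m21}
\E\Big[\sum_{v\in V_t(u,s)}\psi(D_v^e,D_v-D_v^e)\,\Big|\,\F_s\Big]=\e^\tau\,\E\psi(Y_\tau,Y'_\tau).
\end{equation}
Put $S_\tau=p\tau+P_\tau\log p$ and $\underline S_\tau=\inf_{r\le\tau}S_r$. Given $P$, the two populations are independent, with means $\e^{S_\tau}$ and $(d-1)\e^{S_\tau}$. By Markov's inequality at each time $r\le\tau$, their survival probabilities are at most $\e^{\underline S_\tau}$ and $d\,\e^{\underline S_\tau}$.

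Let $\widehat\E$ denote expectation when $P$ has rate $p$. The corresponding density up to time $\tau$ is $p^{P_\tau}\e^{(1-p)\tau}=\e^{S_\tau+(1-2p)\tau}$. Under $\widehat\E$, the process $S$ has mean drift $p(1+\log p)$. With $\psi(a,b)=a1_{\{b>0\}}$ we obtain
\begin{equation}\label{eq:U}
\E[U(s,t)|\F_s]\le\e^{2p\tau}\sum_{u\in V_s}D_u(s)\,\widehat\E\min\big(1,D_u(s)\e^{\underline S_\tau}\big).
\end{equation}

1. Use $\min(1,d\e^{\underline S_\tau})\le(d\e^{S_\tau})^{\theta-1}$ and $\widehat\E\e^{(\theta-1)S_\tau}=\e^{-\kappa\tau}$. By Lemma~\ref{l:mom}, $\E M_\theta(s)\le C\e^{2ps}$, and the claim follows.

2. The drift is at most zero, so $\underline S_\tau\to-\infty$. By \eqref{eq:U}, $\e^{-2pt}\E[U(s,t)|\F_s]\to0$. For $e\ne e'$, let $O_{e,e'}(t)=\sum_v\min(D^e_v,D_v^{e'})\le U(s,t)$. A vertex with $(D^e_v,D^{e'}_v)=(a,b)$ contributes at most
$$pa1_{\{a<b\}}+pb1_{\{b<a\}}+p\min(a,b)\le2p\min(a,b)$$
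to the drift of $O_{e,e'}$. So $\e^{-2pt}O_{e,e'}(t)$ is a non-negative supermartingale, and its limit vanishes by Fatou's lemma. Finally, $L(s,t)\le\sum_{e\ne e'}O_{e,e'}(t)$.

3. By \eqref{eq:m21} and time reversal,
$$\e^{-2pt}\E N(\Gamma_t)\le2\,\widehat\E\,\e^{\underline S_t-S_t}=2\,\widehat\E\exp\Big(-\sup_{r\le t}S_r\Big).$$
This tends to zero because the drift is at least zero.
\end{proof}

\begin{corollary}[Decomposition]\label{c:dec}
Let $p\le1/\e$. Almost surely, there are partitions of $V_t$ whose parts induce bipartite graphs, such that both the largest $\pi_{\Gamma_t}$-mass of a part and the fraction of edges between different parts tend to zero. In particular, $\md(\Gamma_t)\to1$.
\end{corollary}

\begin{proof}
Fix an integer $s$, and assign each $v\in V_t$ to an edge $e\in E_s$ which maximizes $D_v^e$. All edges inside the part of $e$ belong to the family of $e$. At most $L(s,t)=o(|E_t|)$ edges join different parts. The mass of the part of $\{u,u'\}$ is at most $\pi([u,s])+\pi([u',s])+o(1)$. Let $s\to\infty$ slowly and use Lemma~\ref{l:small}.
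\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:T1}

In Sections~\ref{ss:step} and~\ref{ss:erg} we assume $p>1/\e$.

\subsection{Approximation by step measures}\label{ss:step}

We reveal the whole genealogy first, and then the coins, one unit of time after another. Each step adds a centered random matrix, much as in iterated random lifts of a graph \cite{BiluLinial}. For $s\le t$, define a measure on $V_t^2$ and a measure on $\Omega^2$ by
$$\sigma_{s,t}(v,v'):=\e^{-2pt}\,\Prob(v\sim v'|\T,\F_s),\qquad
\sigma_s:=\e^{-2ps}\sum_{(u,u')\in\vec E_s}\nu_{u,s}\otimes\nu_{u',s}.$$
Thus $\bar\sigma_{t,t}=\mu_{\Gamma_t}$, and given $\T$, the measures $\sigma_s$ form a multiplicative cascade in the spirit of \cite{KP}. By \eqref{eq:adj},
\begin{equation}\label{eq:sigma}
\sigma_{s,t}(v,v')=\e^{-2ps}\,1_{\{u\sim u'\}}\,w_{s,t}(v)\,w_{s,t}(v'),\qquad v\in V_t(u,s),\ v'\in V_t(u',s).
\end{equation}

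\begin{proposition}[Uniform approximation]\label{P:step}
For any finite initial graph, there are random variables $R_0,R_1,\dots$ such that
$$\sup_{t\ge k}\cut{\sigma_{t,t}-\sigma_{k,t}}\le R_k,\qquad\cut{\lambda-\sigma_k}\le R_k,\qquad\E R_k\le C\e^{-\kappa k}M_\theta(0).$$
Here $C$ does not depend on the initial graph.
\end{proposition}

\begin{proof}
Fix $k$. For $v,v'\in V_{k+1}$, put
$$B(v,v'):=1_{\{v\sim v'\}}-\Prob(v\sim v'|\T,\F_k),\qquad Z_k(v,v'):=W_v^*(k+1)\,W^*_{v'}(k+1)\,B(v,v').$$
Let $t\ge k+1$ and $|f|,|g|\le1$. Then
$$(\sigma_{k+1,t}-\sigma_{k,t})(f,g)=\e^{-2p(k+1)}B(\hat f,\hat g),\qquad\hat f(v):=\sum_{z\in V_t(v,k+1)}w_{k+1,t}(z)f(z),$$
and $|\hat f(v)|\le W_v^*(k+1)$. For $k\le t\le k+1$, the graph $\Gamma_t$ is an induced subgraph of $\Gamma_{k+1}$, so $\sigma_{t,t}-\sigma_{k,t}$ is the restriction of $\e^{-2pt}B$ to $V_t^2$. In both cases,
\begin{equation}\label{eq:onestep}
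\cut{\sigma_{(k+1)\wedge t,t}-\sigma_{k,t}}\le\e^{-2pk}\cut{Z_k}.
\end{equation}

We split $Z_k$ into matrices with independent entries. Order the vertices by birth, and list $V_{k+1}(u,k)$ as $u^1,\dots,u^{N_u}$. Given $\F_k$, the number $N_u$ is geometric with parameter $1/\e$. For $i,j\ge1$ and $u,u'\in V_k$, put
$$T_{u,i}:=W^*_{u^i}(k+1),\qquad Z^{ij}(u,u'):=1_{\{u<u'\}}\,Z_k(u^i,u'^j),$$
where terms involving a non-existent vertex are zero. Descendants of the same vertex are never adjacent, so $\cut{Z_k}\le2\sum_{i,j}\cut{Z^{ij}}$.

Given $\T$ and $\F_k$, the entries of $Z^{ij}$ are centered. They are independent, because they depend on disjoint sets of coins. They are bounded by $1_{\{u\sim u'\}}T_{u,i}T_{u',j}$. Lemma~\ref{l:GT} gives
$$\E\big[\cut{Z^{ij}}\,\big|\,\T,\F_k\big]\le3\sum_{u\in V_k}\Big(T_{u,i}\Big(\sum_{u'\sim u}T_{u',j}^2\Big)^{1/2}+T_{u,j}\Big(\sum_{u'\sim u}T_{u',i}^2\Big)^{1/2}\Big).$$
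We have $\E[T_{u,i}^2|\F_k]\le C(1-1/\e)^i$. By the Cauchy--Schwarz inequality and summation over $i$ and $j$,
$$\E\big[\cut{Z_k}\,\big|\,\F_k\big]\le CM_{1/2}(k)\le CM_\theta(k).$$
Put $R_k:=\sum_{j\ge k}\e^{-2pj}\cut{Z_j}$. The bound on $\E R_k$ follows from Lemma~\ref{l:mom} and \eqref{eq:theta}. The first bound follows by summing \eqref{eq:onestep}.

Finally, let $|f|,|g|\le1$ be constant on the cells of some time $s$. We may regard them as functions on $V_t$ for $t\ge s$. As $t\to\infty$, we have $\sigma_{t,t}(f,g)\to\lambda(f,g)$ and $\sigma_{k,t}(f,g)\to\sigma_k(f,g)$. Hence $|(\lambda-\sigma_k)(f,g)|\le R_k$. This extends to all Borel functions bounded by one, by approximation in $L^1$ of the marginal of $\lambda+\sigma_k$.
\end{proof}

\subsection{Ergodicity}\label{ss:erg}

Connectedness of $\Gamma_t$ does not imply ergodicity of $\mu$, as Corollary~\ref{c:dec} illustrates. We will use that every edge gives rise to a growing dense random bipartite graph, which an invariant set cannot split.

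\begin{proposition}[Invariant sets]\label{P:erg}
Almost surely, the following holds for all Borel sets $A\subseteq\Omega$.
\begin{enumerate}
\item If $\mu(A\times A^c)=0$, then $\pi(A)\in\{0,1\}$.
\item If $\mu(A\times A)=\mu(A^c\times A^c)=0$, then $\Gamma_0$ is bipartite.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, $s$ and $k$ are integers. None of the countably many exceptional null sets below depends on $A$. We use the following consequence of a fourth moment bound and the Borel--Cantelli lemma. If $I_k\subseteq V_k$ is $\F_k$-measurable and $|I_k|\le k$, then
\begin{equation}\label{eq:WLLN}
\sum_{v\in I_k}W_v(k)=|I_k|+o(k)\qquad\text{almost surely.}
\end{equation}

\emph{Step 1: a dense bipartite graph.} Fix $e=(u,u')\in\vec E_s$. Let $a_1,a_2,\dots$ be the copies of $u$ made after time $s$ which inherit the edge to $u'$. Let $b_1,b_2,\dots$ be the copies of $u'$ made after time $s$ which inherit the edge to $u$. The two sequences arrive as independent Poisson processes of rate $p$. The older of $a_i$ and $b_j$ is adjacent to the original of the younger one. So, given the arrival times, the indicators $\eta_{ij}=1_{\{a_i\sim b_j\}}$ are independent with mean $p$.

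Let $r$ be a large integer, chosen below depending only on $p$, and let $m_k=r\lfloor p(k-s)/(2r)\rfloor$. Almost surely, for all large $k$, the vertices $a_{m_k}$ and $b_{m_k}$ are born by time $k$. On this event, put
$$\alpha_k:=\sum_{i\le m_k}\nu_{a_i,k},\qquad\beta_k:=\sum_{j\le m_k}\nu_{b_j,k},\qquad
\lambda_k:=\e^{2pk}\sum_{i,j\le m_k}\lambda|_{[a_i,k]\times[b_j,k]}.$$
By \eqref{eq:WLLN}, the masses $\alpha_k(1)$ and $\beta_k(1)$ are $(1+o(1))m_k$. We claim that, almost surely, for all large $k$,
\begin{equation}\label{eq:dense}
\lambda_k(f,g)\ge p\,\alpha_k(1)\beta_k(1)\Big(\bar\alpha_k(f)\,\bar\beta_k(g)-\frac1{20}\Big)\qquad\text{for all Borel }0\le f,g\le1.
\end{equation}

Condition on the event that $a_{m_k}$ and $b_{m_k}$ are born by time $k$. Divide $\{1,\dots,m_k\}$ into $\ell=m_k/r$ blocks of size $r$. For blocks $I,J$, let $\alpha_I,\beta_J,\lambda_{IJ}$ be the corresponding partial sums, and put
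$$\Xi_{IJ}:=\min\big(\cut{\lambda_{IJ}-p\,\alpha_I\otimes\beta_J},\ p\,\alpha_I(1)\beta_J(1)\big).$$
Since $\lambda_{IJ}\ge0$, we have $\lambda_{IJ}(f,g)\ge p\,\alpha_I(f)\beta_J(g)-\Xi_{IJ}$ for $0\le f,g\le1$.

Apply Proposition~\ref{P:step}, with index $0$, to the process started at time $k$ from the graph induced by the $2r$ vertices of the two blocks. It shows that the expected cut norm of $\lambda_{IJ}-\sum_{i\in I,j\in J}\eta_{ij}\,\nu_{a_i,k}\otimes\nu_{b_j,k}$ is at most $Cr^{1+\theta}$. Replacing $\eta_{ij}$ by $p$ costs at most $Cr^{3/2}$, by Lemma~\ref{l:GT} applied, given $\T$, to the matrix $(\eta_{ij}-p)W_{a_i}(k)W_{b_j}(k)$. As $\theta<1$, we can choose $r$ such that $\E\Xi_{IJ}\le pr^2/50$.

The law of $\Xi_{IJ}$ does not depend on $I,J,k$, and it has a fourth moment by Lemma~\ref{l:mart}. Following Hoeffding \cite{Hoeffding}, split the $\ell^2$ pairs of blocks into $\ell$ cyclic diagonals. The $\ell$ variables on a diagonal are independent. So the average of all $\Xi_{IJ}$ has centered fourth moment $O(\ell^{-2})=O(k^{-2})$. By the Borel--Cantelli lemma, $\sum_{I,J}\Xi_{IJ}\le pm_k^2/40$ for all large $k$. This proves \eqref{eq:dense}.

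\emph{Step 2: every non-isolated vertex gets a color.} Call two probability measures $\rho,\rho'$ \emph{linked} if $\rho\wedge\rho'$ has mass greater than $1/5$. In this case, no set $A$ satisfies both $\rho(A)\le1/10$ and $\rho'(A)\ge9/10$.

By \eqref{eq:nu}, both $\alpha_k$ and $\alpha_{k+1}$ dominate $\e^{-p}\sum_{i\le m_k}\nu_{a_i,k+1}$. By \eqref{eq:WLLN}, this measure has mass $(\e^{-p}+o(1))m_k$. So $\bar\alpha_k$ and $\bar\alpha_{k+1}$ are linked for large $k$. Let $k_e$ be the first integer from which on these measures are defined and linked and \eqref{eq:dense} holds. Then $k_e-s$ is a finite functional of the family of $e$. (It is measurable, since it suffices to check \eqref{eq:dense} for countably many cylinder functions.)

Let $A$ be as in 1., let $k\ge k_e$, and put $x=\bar\alpha_k(A)$ and $y=\bar\beta_k(A)$. By \eqref{eq:dense},
$$x(1-y)+y(1-x)\le1/10.$$
The left side is at least $\min(x,1-x)$, at least $\min(y,1-y)$, and at least $|x-y|$. Hence $x$ and $y$ are within $1/10$ of the same element of $\{0,1\}$. If $A$ is as in 2., the same holds for $x$ and $1-y$. In both cases, since consecutive measures are linked, there is $c\in\{0,1\}$ with $|\bar\alpha_k(A)-c|\le1/10$ for all $k\ge k_e$.

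We show that $c$ depends only on $u$. Carry out the construction for a second ordered edge $(u,u'')$, possibly with a different starting time. At time $k$, each of the two lists of copies of $u$ extends up to birth time $(1+o(1))k/2$. Copies which inherit the edges to both $u'$ and $u''$ arrive at rate at least $p^2$. So the lists have at least $(p+o(1))m_k$ common members. By \eqref{eq:WLLN} and $p>1/5$, the two versions of $\bar\alpha_k$ are linked for large $k$. We may therefore write $c=c(u)$.

The measure $\beta_k$ for $(u,u')$ is the measure $\alpha_k$ for $(u',u)$. In case 2., it follows that $c(u)\ne c(u')$ for all edges, so $\Gamma_0$ is bipartite. In case 1., it follows that $c(u)=c(u')$ for all edges. Since the non-isolated vertices form a connected graph, $c$ is then constant. Replacing $A$ by $A^c$ if necessary, we assume $c\equiv1$.

\emph{Step 3: the set $A$ has full measure.} For $e\in\vec E_s$, apply \eqref{eq:dense} with $k=k_e$ and $f=g=1_A$. This gives
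$$\lambda\big((A\times A)\cap[e,s]\big)\ge\e^{-2ps}\xi_e,\qquad
\xi_e:=\min\Big(1,\ \frac p2\,\e^{-2p(k_e-s)}\alpha_{k_e}(1)\beta_{k_e}(1)\Big).$$
Here $\xi_e$ is the value on the family of $e$ of a bounded, strictly positive functional $\xi$, which depends neither on $A$ nor on $s$. Fix an integer $s_0$ and $e_0\in\vec E_{s_0}$. Sum over all $e\in\vec E_s$ with $[e,s]\subseteq[e_0,s_0]$, and let $s\to\infty$. By Lemma~\ref{l:LLN},
$$\lambda\big((A\times A)\cap Q\big)\ge\E[\xi]\,\lambda(Q)$$
for $Q=[e_0,s_0]$. The remaining products of cells of time $s_0$ are $\lambda$-null. By the monotone class theorem, the inequality holds for all Borel sets $Q$. Taking $Q=(A\times A)^c$ gives $\mu(A\times A)=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

Let $p>1/\e$. For $k\le t\le\infty$, consider the matrix
$$c_{k,t}(u,u'):=\e^{-2pk}\,1_{\{u\sim u'\}}\,W_u(k,t)\,W_{u'}(k,t),\qquad u,u'\in V_k,$$
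where $W_u(k,\infty):=W_u(k)$. By \eqref{eq:sigma} and Lemma~\ref{l:cut}.3, we have $\dc(\bar\sigma_{k,t},\bar c_{k,t})=0$ for finite $t$, and $\dc(\bar\sigma_k,\bar c_{k,\infty})=0$. Put
$$R_k':=\sup_{t\ge2k}\sum_{u,u'}|c_{k,t}(u,u')-c_{k,\infty}(u,u')|.$$
Lemma~\ref{l:mart} and the Cauchy--Schwarz inequality give $\E R_k'\le C\e^{-pk/2}$. By the Borel--Cantelli lemma, $R_k+R_k'=O(\e^{-bk})$ almost surely for every $b<\min(\kappa,p/2)$.

Take $k=\lfloor t/2\rfloor$, and pass from $\sigma_{t,t}$ to $\lambda$ through $\sigma_{k,t}$, $c_{k,t}$, $c_{k,\infty}$ and $\sigma_k$. The masses of all these measures tend to $X>0$. By Proposition~\ref{P:step} and Lemma~\ref{l:cut}, for large $t$,
$$\dc(\mu_{\Gamma_t},\mu)\le C(R_k+R'_k)/X=O(\e^{-bt/2}).$$
This is the asserted convergence. Ergodicity is Proposition~\ref{P:erg}.1.

The set $Q_k=\bigcup_{e\in\vec E_k}[e,k]$ satisfies $\mu(Q_k)=1$. By Lemma~\ref{l:small},
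$$(\pi\otimes\pi)(Q_k)\le\sum_uD_u(k)\,\pi([u,k])^2\to0.$$
So $\mu$ is singular. Suppose that $\dc(\mu,\mu')=0$. Apply the map of Lemma~\ref{l:cut}.1, with $\varepsilon=1/(2|\vec E_k|)$, to the functions $f_u=1_{[u,k]}$. Then $h_k=\sum_{(u,v)\in\vec E_k}f'_u\otimes f'_v$ takes values in $[0,1]$. Its integral is at least $1/2$ under $\mu'$, and tends to zero under $\pi'\otimes\pi'$. So $\mu'$ is not a graphon.

Now let $p\le1/\e$. Along a Cauchy subsequence, all but finitely many terms have distance less than $1/2$ from one fixed graph. By Lemma~\ref{l:cut}.4 and~\ref{l:cut}.5, their modularity is bounded away from one. This contradicts Corollary~\ref{c:dec}.\qed

\section{Proof of Theorems~\ref{T2} and~\ref{T3}}\label{S:T23}

\begin{proof}[Proof of Theorem~\ref{T2}]
We compare $\Gamma_t$ with a disjoint union of families. Let $t_i=\sqrt i$, $j_i=\lfloor t_i/2\rfloor$ and $s_i=t_i-j_i$. For $e\in E_{s_i}$, let $\Gamma^e_i$ be the family of $e$ at time $t_i$. Write $\E_1$ for expectation when the process starts from a single edge. Let $\chi$ be a graph invariant with $0\le\chi(G)\le|\vec E(G)|$. Apply Lemma~\ref{l:LLN} to $\xi=\e^{-2pj_i}\chi(\Gamma_{j_i})$, whose second moment is bounded by Lemma~\ref{l:mart}. Since $\sum_i\e^{-ps_i}<\infty$, we obtain, almost surely,
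\begin{equation}\label{eq:chi}
\frac1{M_1(t_i)}\sum_{e\in E_{s_i}}\chi(\Gamma_i^e)-\langle\chi\rangle_{j_i}\to0,\qquad\text{where }\langle\chi\rangle_j:=\tfrac12\e^{-2pj}\,\E_1\chi(\Gamma_j).
\end{equation}
Moreover, $t_{i+1}-t_i\to0$. So by Lemma~\ref{l:mart}, almost surely,
\begin{equation}\label{eq:new}
\Delta_i:=M_1(t_{i+1})-M_1(t_i)=o(M_1(t_i)).
\end{equation}

We start with 2. For $t\in[t_i,t_{i+1}]$, we have $N(\Gamma_t)\le\sum_eN(\Gamma^e_i)+\Delta_i$. By Lemma~\ref{l:overlap}.3, $\langle N\rangle_j\to0$. Hence $\pi_{\Gamma_t}\{v:D_v\le K\}\le KN(\Gamma_t)/M_1(t)\to0$ almost surely.

For the rest of the proof, let $p<1/\e$. By Lemma~\ref{l:overlap}.1 and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{eq:shared}
U(s_i,t_i)=o(M_1(t_i)).
\end{equation}

\emph{Construction of the limit.} We use size-biasing, as is customary for branching processes \cite{LPP}. Define a probability law $\mathbf Q_j$ on histories of length $j$ with a marked ordered edge, up to relabeling, by
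$$\mathbf Q_j(F):=\tfrac12\e^{-2pj}\,\E_1\sum_{e\in\vec E_j}F\big((\Gamma_t)_{t\le j},e\big).$$
Under $\mathbf Q_{j+1}$, consider the family of time $1$ which contains the marked edge. By the Markov property and $\E_1|E_1|=\e^{2p}$, it has law $\mathbf Q_j$. Kolmogorov's extension theorem thus gives graphs $H_1\subseteq H_2\subseteq\cdots$ with a common marked edge $(o,o')$, where $H_j$ is the final graph under $\mathbf Q_j$ without its isolated vertices. Let $H=\bigcup_jH_j$. This graph is connected. It is infinite because $\Prob(|E(H_j)|\le K)\le K\e^{-2pj}$.

We show that $H$ is locally finite. By Lemma~\ref{l:mom},
$$\E\big[D_o(H_j)^{\theta-1}\big]=\tfrac12\e^{-2pj}\,\E_1M_\theta(j)\le C.$$
Given the unrooted graph $H_j$, the root has law $\pi_{H_j}$. Therefore the degree at each step of a simple random walk from $o$ has the law of $D_o(H_j)$. If all vertices within distance $r$ of $o$ have degree at most $K$, the walk visits any given vertex at distance $r+1$ at step $r+1$ with probability at least $K^{-r-1}$. So the probability that this degree bound holds and some vertex at distance $r+1$ has degree above $K'$ is at most $K^{r+1}\Prob(D_o(H_j)>K')$. By induction on $r$, the sizes of the balls $B_r(H_j,o)$, $j\ge1$, are tight. These balls increase with $j$. Hence they are eventually constant and equal to $B_r(H,o)$, almost surely.

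\emph{Convergence.} Let $\widetilde\Gamma_i$ be the disjoint union of the graphs $\Gamma^e_i$ without their isolated vertices. Apply \eqref{eq:chi} with $\chi(G)=\sum_vD_v1_{\{B_r(G,v)=b\}}$, for which $\langle\chi\rangle_j=\Prob(B_r(H_j,o)=b)$. This shows that $\widetilde\Gamma_i$ converges locally to $(H,o)$, almost surely.

Call a vertex of $\widetilde\Gamma_i$ \emph{bad} if the corresponding vertex of $\Gamma_{t_i}$ is shared or receives a new edge during $(t_i,t_{i+1}]$. There are at most $U(s_i,t_i)+\Delta_i=o(M_1(t_i))$ bad vertices. Let $r\ge1$. If the $r$-ball of $v$ in $\widetilde\Gamma_i$ contains no bad vertex, then it is also the $r$-ball of $v$ in $\Gamma_t$ for all $t\in[t_i,t_{i+1}]$.

Consider the vertices whose $2r$-ball in $\widetilde\Gamma_i$ has at most $K$ vertices. Their degrees are at most $K$, and at most $K$ of them lie within distance $r$ of any given bad vertex. Hence
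$$\limsup_{i\to\infty}\ \pi_{\widetilde\Gamma_i}\{v:B_r(\widetilde\Gamma_i,v)\text{ contains a bad vertex}\}\le\Prob\big(|B_{2r}(H,o)|>K\big).$$
The right side tends to zero as $K\to\infty$. Together with \eqref{eq:new}, this proves that $\Gamma_t$ converges locally to $(H,o)$.

\emph{Hyperfiniteness.} Let $j\ge\ell$. In $\Gamma_j$, consider the families of time $j-\ell$. Delete all edges at shared vertices, and all edges of families with more than $K$ edges. Each remaining component lies in a single family. By Lemma~\ref{l:overlap}.1,
$$\langle c_K\rangle_j\le C\e^{-\kappa\ell}+\e^{-2p\ell}\,\E_1\big[|E_\ell|\,1_{\{|E_\ell|>K\}}\big].$$
Choosing first $\ell$ and then $K$ makes the right side arbitrarily small. For $t\in[t_i,t_{i+1}]$, we have
$$c_K(\Gamma_t)\le\sum_ec_K(\Gamma_i^e)+U(s_i,t_i)+\Delta_i.$$
The claim follows from \eqref{eq:chi}, \eqref{eq:new} and \eqref{eq:shared}.
\end{proof}

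\begin{proof}[Proof of Theorem~\ref{T3}]
Part 1.\ is Corollary~\ref{c:dec}. So let $p>1/\e$.

For (a) and (b), we use a compactness argument. Take any sets $A_n\subseteq V_n$ along a subsequence. By Theorem~\ref{T1} and Lemma~\ref{l:cut}.1, there are $f_n:\Omega\to[0,1]$ with
$$\pi(f_n)=\pi_{G_n}(A_n),\qquad\mu(f_n,f_n)-\mu_{G_n}(A_n\times A_n)\to0.$$
Let $\nu=\sum_{u\in V_0}\nu_{u,0}$. Along a further subsequence, $f_n$ converges weak-$*$ in $L^\infty(\pi+\nu)$ to some $f:\Omega\to[0,1]$. By \eqref{eq:nu}, $\sigma_k$ is a finite sum of products of measures which are absolutely continuous with respect to $\nu$. Hence $\sigma_k(f_n,f_n)\to\sigma_k(f,f)$ for every $k$. Since $\cut{\lambda-\sigma_k}\to0$, we conclude that
$$\pi_{G_n}(A_n)\to\pi(f),\qquad\mu_{G_n}(A_n\times A_n)\to\mu(f,f).$$
By linearity, the corresponding limits for $A_n^c$ and $1-f$ hold as well.

If (a) fails, we obtain $f$ with $\varepsilon\le\pi(f)\le1-\varepsilon$ and $\mu(f,1-f)=0$. By symmetry, $f(x)=f(y)\in\{0,1\}$ for $\mu$-almost all $(x,y)$. The set $\{f=1\}$ then contradicts Proposition~\ref{P:erg}.1. If (b) fails, we obtain $f$ with $\mu(f,f)=\mu(1-f,1-f)=0$. Then $\{f(x),f(y)\}=\{0,1\}$ for $\mu$-almost all $(x,y)$, and $\{f=1\}$ contradicts Proposition~\ref{P:erg}.2.

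We turn to (c). By Theorem~\ref{T1}, Lemma~\ref{l:cut}.4 and Lemma~\ref{l:small}, $\md(G_n)\to q(\mu)$. By Lemma~\ref{l:cut}.5, $q(\mu)<1$. For $e=\{u,u'\}\in E_k$, let $A_e=[u,k]\cup[u',k]$. By Lemma~\ref{l:small}, for large $k$,
$$\sum_e\pi(A_e)^2\le2\sum_uD_u(k)\,\pi([u,k])^2<1=\sum_e\mu(A_e\times A_e).$$
So some set $A$ satisfies $\mu(A\times A)>\pi(A)^2$. The partition $\{A,A^c\}$ gives $q(\mu)\ge2(\mu(A\times A)-\pi(A)^2)>0$.

It remains to show that $q(\mu)$ is not constant. With positive probability, one step attaches a leaf to a given non-isolated vertex $v$: a neighbor of $v$ is duplicated and only the edge to $v$ is inherited. So for every $\ell$, with positive probability, the process reaches the graph which consists of $G_{n_0}$ and a pendant path with $\ell^2$ edges. Restart the process from this graph. Partition $\Omega$ according to whether a line starts in $G_{n_0}$ or in one of $\ell$ consecutive segments of the path, each with $\ell$ vertices.

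The variables $X_e(0)$ have mean one and finite variance, and they are independent for disjoint edges. So the following estimates hold in probability as $\ell\to\infty$. The total mass of $\lambda$ is $(2+o(1))\ell^2$, the mass between different parts is $O(\ell)$, and the sum of the squared marginal masses of the parts is $O(\ell^3)$. Thus $q(\mu)\to1$ in probability for the restarted process. For the original process, it follows that $\Prob(q(\mu)>1-\varepsilon)>0$ for every $\varepsilon>0$. Since $q(\mu)<1$ almost surely, $q(\mu)$ is not constant.
\end{proof}

\end{document}
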